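\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\tr}{{\mathrm{Tr}}}
\newcommand{\df}{{\mathrm{def}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cV}{{\mathcal{V}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Open Problem}
\newtheorem{example}{Example}

\begin{document}

\title{Cyclic Codes with Few Runs of Zeros and Goppa Codes with Few Roots Are Asymptotically Bad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard way to design a cyclic code, and an LCD cyclic code in particular, is to prescribe runs of consecutive zeros. This paper shows that at the usual lengths no choice of $n^{o(1)}$ runs gives asymptotically good codes. A cyclic code over $\gf(q)$ of length $n=(q^m\pm1)/\lambda$ and fixed positive rate, whose zeros are generated by $N$ arbitrary runs, has minimum distance $O(n\log(\lambda Nm)/m)$. The bound extends to multidimensional patterns of zeros, and the codes remain bad after any $o(n)$ further parity checks are imposed. The same bound, with $\lambda=1$, holds for full-length Goppa codes whose Goppa polynomial has $N$ distinct roots. Hence good codes of either kind need $n^{\Omega(1)}$ runs or roots. The proofs rest on a local lemma for subspaces of a tensor product.
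\end{abstract}

\section{Introduction}\label{sec-intro}

In this paper $q$ is a fixed prime power, and an $[n,k,d]$ code is a linear code over $\gf(q)$ of length $n$, dimension $k$ and minimum Hamming distance $d$. For a code $\C$ and a set $S$ of coordinates, $\C(S)$ denotes the subcode formed by the codewords that vanish outside $S$. A sequence of codes with $n\to\infty$ is \emph{asymptotically good} if both $k/n$ and $d/n$ stay bounded away from zero. A class of codes is \emph{asymptotically bad} if it contains no such sequence.

Assume that $\gcd(n,q)=1$, and let $\beta$ be a primitive $n$-th root of unity. A \emph{cyclic code} of length $n$ has the form
$$
\C=\Big\{(c_0,\ldots,c_{n-1})\in\gf(q)^n : \sum_{i=0}^{n-1}c_i\beta^{it}=0 \mbox{ for all } t\in T\Big\},
$$
where $T\subseteq\Z_n$ satisfies $qT=T$. We call $T$ the \emph{defining set}, and its elements the \emph{zeros}, of $\C$. The code meets its dual trivially, i.e., it is an \emph{LCD code}, exactly when $T=-T$ \cite{Massey64,YM94}.

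Li, Ding and Li \cite{LDL} studied LCD cyclic codes of lengths $q^m+1$, $q^m-1$ and $(q^m-1)/(q-1)$. They derived lower bounds on the minimum distances from runs of consecutive zeros, and conjectured that these bounds are mostly exact. Behind this lies a general question: how large can the \emph{true} minimum distance of a code designed from runs of zeros be? The BCH bound gives no information in this direction. Zheng, Yang, Zhang, Yan and Xiong recently showed that the true distance can exceed the Bose distance by an unbounded amount, even for primitive narrow-sense BCH codes \cite{ZYZYX}.

The asymptotic form of the question is part of the long-standing problem of whether cyclic codes are asymptotically good \cite{MPW}. Lin and Weldon proved that primitive BCH codes are bad \cite{LW67}, and Berlekamp determined the asymptotic distance of the binary narrow-sense ones \cite{Ber72}. Kasami proved that affine-invariant codes are bad \cite{Kasami69}. Berman \cite{Berman} and Mart\'{\i}nez-P\'erez and Willems \cite{MPW} obtained negative results under arithmetic conditions on the length. In the positive direction, Berlekamp and Justesen improved on BCH codes by concatenation \cite{BJ74}. Self-dual cyclic codes and LCD cyclic codes of distance $n^{1-o(1)}$ were constructed recently \cite{SD26,Song}. Goppa codes with irreducible Goppa polynomials attain the Gilbert--Varshamov bound \cite{Goppa}, \cite[Ch.~12]{MS77}, but the proof does not exhibit a good polynomial.

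The classical upper bounds for primitive BCH codes depend on the special position of the zeros $1,2,\ldots,\delta-1$. For these zeros the extended code is affine-invariant, and it contains the indicator functions of suitable affine subspaces. Both properties are lost in general when the run is moved or other runs are added. They also fail for general Goppa codes.

Our aim is to prove upper bounds that do not depend on where the zeros are. We show that a cyclic code of length $n=(q^m\pm1)/\lambda$ and fixed positive rate, whose zeros are generated by $N$ runs of any lengths and in any positions, has
$$
d=O\left(\frac{n\log(\lambda Nm)}{m}\right).
$$
Such codes are therefore bad whenever $\lambda N=n^{o(1)}$. In this range they even have subcodes of linear dimension on an arbitrarily small fixed fraction of the coordinates. We prove the same for multidimensional patterns of zeros, and for Goppa codes whose polynomial has $n^{o(1)}$ distinct roots. We do not settle whether cyclic codes as a whole are good, nor the conjecture of \cite{LDL} on exact distances.

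Two ideas are borrowed. Looking for light codewords on affine subspaces is classical \cite[Ch.~9]{MS77}. The local lemma for subspaces is due to Ambainis, Kempe and Sattath \cite{AKS12}, who adapted the lemma of Erd\H{o}s and Lov\'asz \cite{EL75} to quantum satisfiability. We connect the two through the $q$-adic digits of exponents.

\section{Runs of zeros and auxiliaries}\label{sec-runs}

We fix $m\geq1$, a sign $\epsilon\in\{1,-1\}$ and a divisor $\lambda$ of $q^m-\epsilon$, and put
$$
Q=q^m,\qquad n=\frac{Q-\epsilon}{\lambda},\qquad K=\gf(Q^2).
$$
Let $\mu_a$ denote the group of $a$-th roots of unity.

A \emph{run} is a subset $\{b,b+1,\ldots,b+t-1\}$ of $\Z_n$. A set $T_0\subseteq\Z_n$ \emph{generates} the defining set $T=\bigcup_{j\geq0}q^jT_0$. We say that a cyclic code has \emph{type $(N,r)$} if, for some choice of $\beta$, its defining set is generated by a set $T_0$ with the following property:
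\begin{itemize}
\item $T_0$ is obtained by unions, intersections and complements from at most $N$ sets of the form $q^jI$, where each $I$ is a run and the exponent $j$ takes at most $r$ different values.
\end{itemize}
Here $N$ and $r$ are positive integers.

\begin{example}\label{exam-types}
The following codes illustrate the definition.
\begin{itemize}
\item A code whose zeros are generated by a union of $N$ runs has type $(N,1)$. Every BCH code has type $(1,1)$, including the LCD BCH codes of {\rm\cite{LDL}}.
\item Let $n=Q-1$, $0<a<m$, $t_1<q^a$ and $t_2<q^{m-a}$. The rectangle
$$
\{u+vq^a: 0\leq u<t_1,\ 0\leq v<t_2\}=[0,t_2q^a)\cap q^a[0,t_1q^{m-a})
$$
is a set of the kind used in the Hartmann--Tzeng bound {\rm\cite{HT72}}. Any union of $N$ translates of such rectangles, with $a$ fixed, generates a code of type $(2N,2)$.
\item Let $n=Q-1$, and let membership in $T_0$ be an arbitrary function of $w$ of the $m$ digits in base $q$. The code has type $(qw,w)$. If the $w$ digits are consecutive, it also has type $(q^w,1)$.
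\end{itemize}
\end{example}

It is convenient to work with functions on the set
$$
X=\begin{cases}\gf(Q) & \mbox{if } \epsilon=1,\\ \mu_{Q+1} & \mbox{if } \epsilon=-1.\end{cases}
$$
Let $F=\gf(Q)$ in the first case and $F=\gf(Q^2)$ in the second. A \emph{trace function} is a function $\ell(x)=\tr_{F/\gf(q)}(ax)$ on $X$, where $a\in F$. Since $x^Q=x^{\epsilon}$ on $X$, it can be written as
\begin{equation}\label{eqn-trace}
\ell(x)=\sum_{j=0}^{m-1}\big(\alpha_jx^{q^j}+\alpha_j'x^{-q^j}\big),\qquad \alpha_j,\alpha_j'\in K,
\end{equation}
where the terms with negative exponents are absent if $\epsilon=1$.

Trace functions $\ell_1,\ldots,\ell_s$ partition $X$ into the \emph{fibres}
$$
W_\sigma=\{x\in X:(\ell_1(x),\ldots,\ell_s(x))=\sigma\},\qquad \sigma\in\gf(q)^s.
$$
The indicator function of a fibre is a linear combination of the $q^s$ products $\ell_1^{\alpha_1}\cdots\ell_s^{\alpha_s}$ with $0\leq\alpha_i\leq q-1$.

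\begin{lemma}\label{lem-balanced}
If $\lambda q^{2s+1}\leq n$, then there are $s$ trace functions such that each fibre meets each coset of $\mu_n$ in $\mu_{Q-\epsilon}$ in at most $2n/q^s$ points.
\end{lemma}

\begin{proof}
Choose the $s$ coefficients $a\in F$ independently and uniformly. Fix $\sigma$ and a coset. Each point of the coset lies in $W_\sigma$ with probability $q^{-s}$. Two of these events are independent unless the two points are proportional over $\gf(q)$. The size of the intersection thus has mean $nq^{-s}$ and variance at most $(q-1)nq^{-s}$. By Chebyshev's inequality, it exceeds $2nq^{-s}$ with probability at most $(q-1)q^s/n$. There are $\lambda q^s$ choices of $\sigma$ and the coset, and $(q-1)\lambda q^{2s}/n<1$.
\end{proof}

\section{Subspaces controlled by few digits}\label{sec-digits}

Put $\kappa=0$ if $\epsilon=1$ and $\kappa=1$ if $\epsilon=-1$. The functions
$$
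\chi_e(x)=x^{e+\kappa},\qquad 0\leq e<Q,
$$
on $X$ are linearly independent over $K$, where $0^0=1$. Let $\cA$ be their span. Writing $e=\sum_{j=0}^{m-1}e_jq^j$ with $0\leq e_j<q$ identifies $\cA$ with a tensor product of $m$ copies of $K^q$, one for each digit. We index the digit positions by $\Z_m$, and call a set of cyclically consecutive positions an \emph{arc}.

A subspace $\cU$ of $\cA$ is \emph{controlled} by $B\subseteq\Z_m$ if
$$
\cU=U\otimes\bigotimes_{j\notin B}K^q\quad\mbox{for some subspace } U\subseteq\bigotimes_{j\in B}K^q.
$$
Its \emph{deficiency} is $\df(\cU)=1-\dim(\cU)/Q$. A subspace controlled by $B$ is controlled by every set containing $B$, and an intersection of subspaces controlled by $B$ is controlled by $B$. If $\cU$ and $\cU'$ are controlled by disjoint sets, then
\begin{equation}\label{eqn-indep}
\dim(\cU\cap\cU')=(1-\df(\cU))\dim\cU'.
\end{equation}

Define $\tau f=f^q$ for functions $f:X\to K$. This is a semilinear ring automorphism, and it fixes exactly the $\gf(q)$-valued functions. Using $x^Q=x^\epsilon$, we find that $\tau\chi_e=\chi_{\rho(e)}$, where
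$$
\rho(e)=\sum_{j=0}^{m-2}e_jq^{j+1}+\begin{cases}e_{m-1} & \mbox{if } \epsilon=1,\\ q-1-e_{m-1} & \mbox{if } \epsilon=-1.\end{cases}
$$
Hence $\tau$ maps a subspace controlled by $B$ to a subspace of the same dimension controlled by $B+1$. Note also that
\begin{equation}\label{eqn-rho}
\rho(e)+\kappa\equiv q(e+\kappa)\pmod{Q-\epsilon},
\end{equation}
and that $\rho^m(e)$ equals $e$ if $\epsilon=1$ and $Q-1-e$ if $\epsilon=-1$.

The next lemma is a form of the local lemma of \cite{AKS12}. We include the short proof, as we need it over a finite field.

\begin{lemma}\label{lem-LLL}
Let $\cH_1,\ldots,\cH_J$ be subspaces of $\cA$ of deficiency at most $\eta$, controlled by $B_1,\ldots,B_J$, respectively. Suppose that each $B_a$ meets at most $\Delta$ of the other sets, where $\Delta\geq1$ and $4\eta\Delta\leq1$. Then
$$
\dim(\cH_1\cap\cdots\cap\cH_J)\geq(1-2\eta)^JQ.
$$
\end{lemma}

\begin{proof}
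Write $\cH_S=\bigcap_{b\in S}\cH_b$, with $\cH_\emptyset=\cA$. It suffices to show that
$$
\dim(\cH_a\cap\cH_S)\geq(1-2\eta)\dim\cH_S\quad\mbox{whenever } a\notin S.
$$
We use induction on $|S|$. Let $S'=\{b\in S:B_b\cap B_a=\emptyset\}$. Adding the elements of $S\setminus S'$ to $S'$ one at a time, we obtain from the induction hypothesis that
$$
\dim\cH_S\geq(1-2\eta)^\Delta\dim\cH_{S'}\geq\tfrac12\dim\cH_{S'}.
$$
The quotient $\cH_S/(\cH_a\cap\cH_S)$ embeds in $\cH_{S'}/(\cH_a\cap\cH_{S'})$. By \eqref{eqn-indep}, the latter has dimension at most $\eta\dim\cH_{S'}\leq2\eta\dim\cH_S$.
\end{proof}

\section{Functions supported on the fibres of trace functions}\label{sec-fibres}

In this section $r$, $s$ and $L$ are positive integers, $D=q^L$, and $\ell_1,\ldots,\ell_s$ are arbitrary trace functions.

Multiplication by a trace function affects every digit, and it also creates carries. The key lemma below shows that a condition on a few digits can nevertheless be preserved, at the cost of a factor of about $q^s$ in the deficiency.

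\begin{lemma}\label{lem-carry}
Let $\cU\subseteq\cA$ be controlled by a nonempty union $B$ of at most $r$ arcs, and put $B^+=B+\{-L,\ldots,L\}$. Assume that $B^+\neq\Z_m$ and $8r(s+1)\leq D$. Then there is a subspace $\cH\subseteq\cA$ controlled by $B^+$ such that
$$
\df(\cH)\leq2q^s\left(\df(\cU)+\frac{2r(s+1)}{D}\right)
$$
and $1_{W_\sigma}f\in\cU$ for all $f\in\cH$ and all $\sigma\in\gf(q)^s$.
\end{lemma}

\begin{proof}
Put $\pi=\df(\cU)$. We divide the proof into four steps.

\subsubsection*{Step 1: Notation}

Filling the gaps of fewer than $2L$ positions between arcs of $B$ does not change $B^+$ and does not increase the number of arcs. The claimed bound increases with $r$. So we may assume that $B$ consists of exactly $r$ arcs $[a_i,b_i)$, separated by gaps of at least $2L$ positions. Since $\tau$ fixes each $1_{W_\sigma}$, we may apply a power of $\tau$ and assume that $a_1=L$.

Put $c_i=a_i-L$ and $c_{r+1}=m$, so that
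$$
0=c_1<b_1<c_2<\cdots<b_r<c_{r+1}=m.
$$
Define
$$
y_i=x^{q^{c_i}},\qquad z_i=x^{q^{b_i}},\qquad E_i=q^{b_i-c_i},\qquad F_i=q^{c_{i+1}-b_i}.
$$
Then $D$ divides both $E_i$ and $F_i$. As functions on $X$,
\begin{equation}\label{eqn-carry}
y_i^{E_i}=z_i,\qquad z_i^{F_i}=y_{i+1}\ \ (i<r),\qquad z_r^{F_r}=y_1^{\epsilon}.
\end{equation}
We use multi-index notation. When $\epsilon=1$, only nonnegative powers are evaluated below, so the point $x=0$ causes no difficulty.

Let $\cP$ be the space of polynomials in $K[Y_1,\ldots,Y_r]$ of degree less than $E_i$ in each $Y_i$. Every $f\in\cA$ has a unique expression
$$
f=\sum_{0\leq w_i<F_i}x^\kappa z^wP_w(y),\qquad P_w\in\cP.
$$
For $P=\sum_vp_vY^v$ and $u\in\Z^r$, define the \emph{$u$-slice} of $P$ to be the vector
$$
P^{\langle u\rangle}=(p_{u+Dv})_{0\leq v_i<E_i/D},
$$
where coefficients that do not occur in $P$ are zero. Slices lie in a space of dimension $\dim(\cP)/D^r$, whose coordinates correspond to the digits in $B$. As $\cU$ is controlled by $B$, this space has a subspace $U$ of codimension $\pi\dim(\cP)/D^r$ such that
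\begin{equation}\label{eqn-slices}
f\in\cU\iff P_w^{\langle u\rangle}\in U\ \mbox{ for all } w \mbox{ and all } u\in[0,D)^r.
\end{equation}

\subsubsection*{Step 2: Absorbing incoming carries}

Let $\cP_0$ be the subspace of all $P=\sum_vp_vY^v\in\cP$ such that
\begin{itemize}
\item $p_v=0$ unless $s+1\leq v_i<E_i-s-1$ for every $i$; and
\item $P^{\langle u\rangle}\in U$ for every $u\in[-s-1,D+s+1)^r$.
\end{itemize}
Counting these linear conditions gives
\begin{equation}\label{eqn-P0}
\frac{\dim\cP-\dim\cP_0}{\dim\cP}\leq\frac{2r(s+1)}{D}+\pi\left(1+\frac{2(s+1)}{D}\right)^r.
\end{equation}
Let $P\in\cP_0$ and $\gamma\in\Z^r$ with all $|\gamma_i|\leq s+1$. The first condition gives $Y^\gamma P\in\cP$, and the $u$-slice of $Y^\gamma P$ is $P^{\langle u-\gamma\rangle}$. The second condition and \eqref{eqn-slices} then show that
\begin{equation}\label{eqn-shift}
x^\kappa z^w\,(Y^\gamma P)(y)\in\cU\quad\mbox{whenever } 0\leq w_i<F_i \mbox{ for all } i.
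\end{equation}

\subsubsection*{Step 3: Construction of $\cH$}

Using \eqref{eqn-trace}, write $\ell_a=A_a(y)+A_a'(z)$ for $1\leq a\leq s$. Here the Laurent polynomial $A_a$ collects the terms with $j\in\bigcup_i[c_i,b_i)$, and $A_a'$ collects the remaining terms. The exponents of the $i$-th variable have absolute value at most $E_i/q$ in $A_a$, and at most $F_i/q$ in $A_a'$. For $\alpha\in[0,q)^s$, the corresponding exponents in the products $A^\alpha=\prod_aA_a^{\alpha_a}$ and $A'^{\alpha}=\prod_aA_a'^{\,\alpha_a}$ therefore have absolute value at most $sE_i$ and $sF_i$, respectively.

Let $\cP^+$ be the space of polynomials of degree less than $DE_i$ in each $Y_i$, so that $\dim\cP^+=D^r\dim\cP$. For $h\in\cP^+$ and $\alpha\in[0,q)^s$, there is a unique expansion
\begin{equation}\label{eqn-pieces}
A^\alpha h=\sum_{\nu\in[-s,D+s)^r}Y_1^{E_1\nu_1}\cdots Y_r^{E_r\nu_r}\,h_{\alpha,\nu},\qquad h_{\alpha,\nu}\in\cP,
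\end{equation}
and each $h_{\alpha,\nu}$ depends linearly on $h$. Let $H$ be the subspace of all $h\in\cP^+$ such that $h_{\alpha,\nu}\in\cP_0$ for all $\alpha$ and $\nu$.

Every $f\in\cA$ also has a unique expression
$$
f=\sum_{0\leq w_i<F_i/D}x^\kappa z^{Dw}f_w(y),\qquad f_w\in\cP^+.
$$
Let $\cH$ consist of those $f$ for which every $f_w$ lies in $H$. This subspace is controlled by $\bigcup_i[c_i,b_i+L)=B^+$. There are $q^s(D+2s)^r$ pairs $(\alpha,\nu)$, so \eqref{eqn-P0} yields
$$
\df(\cH)\leq q^s\left(1+\frac{2(s+1)}{D}\right)^{2r}\left(\pi+\frac{2r(s+1)}{D}\right).
$$
The middle factor is at most $\exp(4r(s+1)/D)\leq\exp(1/2)<2$, which gives the stated bound.

\subsubsection*{Step 4: Verification}

Let $f\in\cH$. By the binomial theorem, $1_{W_\sigma}$ is a linear combination of functions $A^\alpha(y)A'^{\alpha'}(z)$ with $\alpha,\alpha'\in[0,q)^s$. By \eqref{eqn-pieces} and $y_i^{E_i}=z_i$, the product $1_{W_\sigma}f$ is thus a linear combination of functions
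$$
x^\kappa z^\omega P(y),\qquad P\in\cP_0,\qquad \omega=Dw+\nu+\omega',
$$
where
$$
0\leq Dw_i\leq F_i-D,\qquad -s\leq\nu_i<D+s,\qquad |\omega_i'|\leq sF_i.
$$
Since $s\leq F_i$, we have $-(s+1)F_i\leq\omega_i<(s+2)F_i$. Division by $F_i$ leaves a remainder $\bar{\omega}_i\in[0,F_i)$ and a quotient of absolute value at most $s+1$. By \eqref{eqn-carry}, it follows that $z^\omega=z^{\bar{\omega}}y^\gamma$ for some $\gamma$ with all $|\gamma_i|\leq s+1$. By \eqref{eqn-shift}, each of these functions lies in $\cU$. Hence so does $1_{W_\sigma}f$.
\end{proof}

We call a subspace $\cU\subseteq\cA$ \emph{$(r,L)$-local} if $\tau^m\cU=\cU$ and $\cU$ is controlled by a union of at most $r$ arcs, each of length at most $L$. For a space $\cV$ of functions on $X$, let $\cV(W)$ denote the subspace of those vanishing outside $W$. The main result of this section is the following.

\begin{theorem}\label{thm-local}
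Let $\cU$ be $(r,L)$-local, and put
$$
\cV=\bigcap_{j=0}^{m-1}\tau^j\cU,\qquad \Sigma=\sum_{\sigma\in\gf(q)^s}\dim\cV(W_\sigma).
$$
\begin{enumerate}
\item Let $0<R\leq1$. If $\dim\cV\geq RQ/2$, $D\geq32m^3$ and $700q^sr^4L\ln(3/R)\leq m$, then
$$
\Sigma\geq\max\left\{2,\ (R/3)^{76r^2q^s}Q\right\}.
$$
\item Let $r=1$, $m\geq6L$ and $\xi>0$. If $\df(\cU)\leq5\xi$, $D\geq32m^3/\xi$ and $432q^sL\xi\leq1$, then $\Sigma\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts we have $4rL<m$, $s+1\leq m$ and $D\geq32m^3$. (In Part 2, note that $q^s\leq1/\xi\leq D$, so $s\leq L$.) In particular, $8r(s+1)\leq D$.

Put
$$
\cU_1=\bigcap_{j=0}^{L-1}\tau^j\cU,\qquad \pi=\df(\cU_1),\qquad J=\lceil m/L\rceil.
$$
Since $\tau^m\cU=\cU$, we have $\cV=\bigcap_{a=0}^{J-1}\tau^{aL}\cU_1$. The space $\cU_1$ is controlled by a nonempty union $B$ of at most $r$ arcs of length less than $2L$. So $B^+$ is a union of at most $r$ arcs of length less than $4L$, and $B^+\neq\Z_m$.

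The difference set $B^+-B^+$ is covered by $r^2$ arcs of length at most $8L$. An arc of this length contains at most $9$ of the points $0,L,\ldots,(J-1)L$. Consequently, each of the $J$ sets $B^++aL$ meets at most $9r^2$ of these sets, itself included.

Let $\cH$ be the subspace given by Lemma \ref{lem-carry} for $\cU_1$. Its deficiency is at most
$$
\eta:=2q^s\left(\pi+\frac{2r(s+1)}{D}\right).
$$
We will check below that $36r^2\eta\leq1$. Granting this, Lemma \ref{lem-LLL} shows that $\cH^*=\bigcap_{a=0}^{J-1}\tau^{aL}\cH$ has dimension at least
$$
(1-2\eta)^JQ\geq\exp(-4\eta J)Q.
$$
Since $\tau$ fixes $1_{W_\sigma}$, we have $1_{W_\sigma}\tau^{aL}\cH\subseteq\tau^{aL}\cU_1$ for every $a$. Hence $1_{W_\sigma}\cH^*\subseteq\cV(W_\sigma)$. Every function $f$ equals $\sum_\sigma1_{W_\sigma}f$, and so
\begin{equation}\label{eqn-Sigma}
\Sigma\geq\dim\cH^*\geq\exp(-4\eta J)Q\geq\exp(-m/9)2^m\geq2.
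\end{equation}
It remains to estimate $\eta$.

\subsubsection*{Part 1}

A greedy choice gives at least $J/(9r^2)$ pairwise disjoint sets among the $B^++aL$. By \eqref{eqn-indep},
$$
R/2\leq\dim(\cV)/Q\leq(1-\pi)^{J/(9r^2)},
$$
whence $\pi J\leq9r^2\ln(3/R)$. Moreover, $2r(s+1)/D\leq1/(16m)\leq1/(16J)$. It follows that
$$
\eta J\leq19q^sr^2\ln(3/R).
$$
Thus $36r^2\eta\leq684q^sr^4\ln(3/R)L/m\leq1$, and \eqref{eqn-Sigma} gives both lower bounds on $\Sigma$.

\subsubsection*{Part 2}

Here $\pi\leq L\,\df(\cU)\leq5L\xi$ and $2(s+1)/D\leq\xi$. Hence $\eta\leq12q^sL\xi\leq1/36$, and \eqref{eqn-Sigma} applies.
\end{proof}

\section{Cyclic codes of length $(q^m\pm1)/\lambda$ and their minimum distances}\label{sec-cyclic}

We regard a vector $(c_i)$ of length $n$ as the function $\beta^i\mapsto c_i$ on $\mu_n$. If $\C$ has defining set $T$, then its $K$-span $K\C$ has the basis $\{x^u:u\in\Z_n\setminus(-T)\}$. For every set $S$ of coordinates, $(K\C)(S)$ has the same dimension over $K$ as $\C(S)$ has over $\gf(q)$, since both are kernels of one matrix over $\gf(q)$.

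\subsection{From runs to digits}

The following lemma approximates a code of type $(N,r)$ from inside by a space to which Theorem \ref{thm-local} applies.

\begin{lemma}\label{lem-approx}
Let $\C$ be an $[n,k]$ cyclic code of type $(N,r)$, with generating set $T_0$ as in Section \ref{sec-runs}. Let $1\leq L\leq m$ and $D=q^L$. Then there is an $(r,L)$-local subspace $\cU$ such that $\cV=\bigcap_{j=0}^{m-1}\tau^j\cU$ satisfies the following.
\begin{enumerate}
\item For all $f\in\cV$ and $\gamma\in\mu_{Q-\epsilon}$, the function $x\mapsto f(\gamma x)$ on $\mu_n$ lies in $K\C$.
\item $\dim\cV\geq\lambda k-1-4\lambda NmQ/D$.
\item $\df(\cU)\leq(2\lambda|T_0|+1)/Q+4\lambda N/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z_0=-T_0$ if $\epsilon=1$, and $Z_0=T_0\cup(-T_0)$ if $\epsilon=-1$. As $q^m\equiv\epsilon\pmod n$, we have
$$
-T=\bigcup_{j=0}^{m-1}q^jZ_0.
$$
List the pairs $(j,I)$ used to build $T_0$, together with the pairs $(j,-I)$. The list has at most $2N$ entries and involves at most $r$ values of $j$. The set $Z_0$ is a Boolean combination of the listed sets $q^jI$.

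For $0\leq e<Q$, write $[e]=(e+\kappa)\bmod n$. By \eqref{eqn-rho}, $[e]\in q^jI$ if and only if $[\rho^{-j}(e)]\in I$.

Divide $[0,Q)$ into $D$ intervals of length $Q/D$, called \emph{cells}, according to the top $L$ digits. A cell is \emph{mixed} for a run $I$ if it contains integers $e$ and $e'$ with $[e]\in I$ and $[e']\notin I$. As $e$ increases from $0$ to $Q-1$, the truth value of $[e]\in I$ changes at most $2\lambda$ times. So at most $2\lambda$ cells are mixed for $I$.

Call $e$ \emph{undecided} if, for some listed pair $(j,I)$, the cell containing $\rho^{-j}(e)$ is mixed for $I$. At most $4\lambda NQ/D$ integers are undecided. Let $\cU$ be spanned by the $\chi_e$ such that $e$ is not undecided and $[e]\notin Z_0$.

The cell of $\rho^{-j}(e)$ depends only on the digits of $e$ in the arc $\{j-L,\ldots,j-1\}$. Hence $\cU$ is controlled by the union of these at most $r$ arcs. If $\epsilon=1$, then $\rho^m$ is the identity. If $\epsilon=-1$, then $\rho^m$ permutes the cells and negates $[e]$, while $Z_0$ and the list are invariant under negation. In both cases $\tau^m\cU=\cU$, so $\cU$ is $(r,L)$-local.

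The space $\cV$ is spanned by the $\chi_e$ such that $[e]\notin-T$ and none of the integers $\rho^{-j}(e)$, $0\leq j<m$, is undecided. This gives the first assertion. At least $\lambda k-1$ integers $e$ satisfy $[e]\notin-T$, which gives the second. At most $2\lambda|T_0|+1$ satisfy $[e]\in Z_0$, which gives the third.
\end{proof}

\begin{lemma}\label{lem-descend}
Let $\cV$ be as in Lemma \ref{lem-approx}, and assume that $m\geq6L$, $\lambda\leq D$ and $q^s\leq D$. Suppose that $\sum_\sigma\dim\cV(W_\sigma)\geq\Sigma_0\geq2$ for every choice of $s$ trace functions. Then there is a set $S$ of at most $2n/q^s$ coordinates with
$$
\dim\C(S)\geq\frac{\Sigma_0}{2\lambda q^s}.
$$
\end{lemma}

\begin{proof}
We have $\lambda^2q^{2s+1}\leq q^{4L+1}\leq Q-1\leq\lambda n$, so we may choose the trace functions as in Lemma \ref{lem-balanced}. Let $\gamma$ run through representatives of the $\lambda$ cosets of $\mu_n$ in $\mu_{Q-\epsilon}$. The $\lambda q^s$ sets
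$$
S_{\sigma,\gamma}=\{x\in\mu_n:\gamma x\in W_\sigma\}
$$
have size at most $2n/q^s$. By the first assertion of Lemma \ref{lem-approx}, restriction to the cosets defines a linear map
$$
\bigoplus_\sigma\cV(W_\sigma)\longrightarrow\bigoplus_{\sigma,\gamma}(K\C)(S_{\sigma,\gamma}).
$$
Its kernel has dimension at most one, because $0$ is the only possible point of $X$ outside $\mu_{Q-\epsilon}$. Hence $\sum_{\sigma,\gamma}\dim\C(S_{\sigma,\gamma})\geq\Sigma_0-1\geq\Sigma_0/2$. We take for $S$ a set giving the largest summand.
\end{proof}

\subsection{Cyclic codes of positive rate}

We can now prove the main theorem of this paper.

\begin{theorem}\label{thm-main}
Let $\C$ be a cyclic code over $\gf(q)$ of length $n=(q^m\pm1)/\lambda$, type $(N,r)$ and dimension at least $Rn$, where $0<R\leq1$. Put
$$
L=\left\lceil\log_q\frac{32\lambda Nm^3}{R}\right\rceil,\qquad \theta=\frac{700r^4L\ln(3/R)}{m}.
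$$
Then the minimum distance of $\C$ satisfies
$$
d\leq2q\theta n.
$$
Furthermore, for every integer $s\geq1$ with $q^s\theta\leq1$, there is a set $S$ of at most $2n/q^s$ coordinates such that
$$
\dim\C(S)\geq\frac{n}{4q^s}\left(\frac{R}{3}\right)^{76r^2q^s}.
$$
\end{theorem}

\begin{proof}
Let $q^s\theta\leq1$. Then $m\geq700L$, $q^s\leq m\leq D$ and $\lambda\leq D$. Also $RQ\geq RD\geq32$. Take $\cU$ and $\cV$ from Lemma \ref{lem-approx}. By the choice of $L$,
$$
\dim\cV\geq R(Q-1)-1-\frac{RQ}{8}\geq\frac{RQ}{2}.
$$
Part 1 of Theorem \ref{thm-local} therefore applies to every choice of $s$ trace functions. The claim on $\C(S)$ now follows from Lemma \ref{lem-descend} and the inequality $Q/\lambda\geq n/2$.

If $q\theta>1$, the bound on $d$ is trivial. Otherwise, take the largest $s$ with $q^s\theta\leq1$. Then $\C(S)\neq\{0\}$, and so $d\leq2n/q^s<2q\theta n$.
\end{proof}

For fixed $q$, $r$ and $R$, the bound reads $d=O(n\log(\lambda Nm)/m)$. The statement on $\C(S)$ shows that no small modification can remove the obstruction.

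\begin{corollary}\label{cor-robust}
Fix $q$, $r$, $R>0$ and $\delta>0$. There is a constant $c>0$ such that the following holds for all large $n=(q^m\pm1)/\lambda$. Let $\C$ be a cyclic code of length $n$, rate at least $R$ and type $(N,r)$, with $\lambda N\leq n^c$. Then $\C$ has a subcode of dimension at least $cn$ supported on at most $\delta n$ coordinates. Consequently,
\begin{itemize}
\item $\C$ has at least $q^{cn}$ codewords of weight at most $\delta n$; and
\item every linear subcode of $\C$ of codimension less than $cn$, cyclic or not, has minimum distance at most $\delta n$.
\end{itemize}
\end{corollary}

\begin{proof}
Fix $s\geq1$ with $2/q^s\leq\delta$. In Theorem \ref{thm-main} we have $L\leq cm+O(\log m)$. Hence $q^s\theta\leq1$ if $c$ is small enough and $n$ is large. Decrease $c$, if necessary, so that $c\leq(R/3)^{76r^2q^s}/(4q^s)$. Then $\C(S)$ is the required subcode. It meets every subcode of codimension less than $cn$ nontrivially.
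\end{proof}

This gives a necessary condition that applies to \emph{all} cyclic codes of these lengths.

\begin{corollary}\label{cor-necessary}
Fix $q$, $R>0$ and $\delta>0$. There is a constant $c>0$ such that the following holds for all large $n=(q^m\pm1)/\lambda$. Let $\C$ be any cyclic code of length $n$, rate at least $R$ and minimum distance greater than $\delta n$. Then, for every choice of $\beta$ and of $N\leq n^c/\lambda$ runs inside the defining set, at least $cn$ zeros of $\C$ lie outside the set generated by these runs.
\end{corollary}

\begin{proof}
The runs generate the defining set of a code $\C'\supseteq\C$ of type $(N,1)$ and rate at least $R$. By Corollary \ref{cor-robust}, the codimension of $\C$ in $\C'$ is at least $cn$.
\end{proof}

\begin{example}
Fix $q$ and a positive lower bound on the rate. Theorem \ref{thm-main} gives the following for the codes of Example \ref{exam-types}.
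\begin{itemize}
\item Let $n$ be $q^m+1$, $q^m-1$ or $(q^m-1)/(q-1)$. The cyclic codes generated by $n^{o(1)}$ runs are asymptotically bad, whether or not they are LCD. If the number of runs is at most a fixed power of $\log n$, then $d=O(n\log\log n/\log n)$.
\item The codes of length $q^m-1$ generated by $n^{o(1)}$ rectangles with a common step $q^a$ are asymptotically bad.
\item If the zeros of a code of length $q^m-1$ are generated by any condition on $w$ consecutive digits, then $d/n=O((w+\log m)/m)$. For a condition on $w$ digits in arbitrary positions, $d/n=O(w^4\log(m)/m)$.
\end{itemize}
\end{example}

\subsection{A converse to the BCH bound}

The next theorem makes no assumption on the rate. It bounds the minimum distance in terms of the total length of the runs.

\begin{theorem}\label{thm-converse}
Let $\C$ be a nonzero cyclic code over $\gf(q)$ of length $n=(q^m\pm1)/\lambda$, whose defining set is generated by a union of $N$ runs with $t\geq1$ elements in all. Then
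$$
d\leq900\,q\,t\left\lceil\log_q\frac{32\lambda Nm^3n}{t}\right\rceil.
$$
\end{theorem}

\begin{proof}
Let $L$ be the ceiling in the statement, and put $\xi=t/n$. The code has at most $2mt$ zeros. If $m<6L$, the Singleton bound gives $d\leq2mt+1\leq12Lt+1$. If $432qL\xi>1$, the claimed bound exceeds $n$.

In the remaining case, let $s\geq1$ be the largest integer with $432q^sL\xi\leq1$. Then $q^s\leq D$ and $\lambda\leq D$. The space $\cU$ of Lemma \ref{lem-approx} satisfies
$$
\df(\cU)\leq\frac{3\lambda t}{Q}+\frac{\xi}{8}\leq5\xi,
$$
since $\lambda n\leq3Q/2$. By Part 2 of Theorem \ref{thm-local} and Lemma \ref{lem-descend}, $\C$ has a nonzero word of weight at most $2n/q^s<864qLt$.
\end{proof}

In particular, for fixed $q$ and $\lambda$, the minimum distance of a BCH code of designed distance $\delta$ is within a factor $O(\log(mn/\delta))$ of $\delta$.

\section{Goppa codes with few distinct roots}\label{sec-goppa}

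In this section $\epsilon=1$, so that $X=\gf(Q)$ and $\cA$ is the space of polynomials over $K$ of degree less than $Q$. Let $g\in\gf(Q)[x]$ be nonconstant, with $N$ distinct roots in an algebraic closure. The \emph{full-length Goppa code} $\Gamma(g)$ consists of the vectors $(c_a)$ over $\gf(q)$, indexed by all $a\in\gf(Q)$ with $g(a)\neq0$, such that
$$
\sum_a\frac{c_a}{x-a}\equiv0\pmod{g(x)}.
$$
Its length lies between $Q-N$ and $Q$. We extend its codewords by zero to functions on $X$.

\begin{lemma}\label{lem-goppa}
Let $1\leq L\leq m$ and $D=q^L$. There is a $(1,L)$-local subspace $\cU$ such that $\cV=\bigcap_{j=0}^{m-1}\tau^j\cU$ satisfies
$$
\cV\subseteq K\Gamma(g),\qquad \dim\cV\geq\dim\Gamma(g)-mNQ/D.
$$
\end{lemma}

\begin{proof}
The polynomial of degree less than $Q$ that interpolates a function $c$ on $X$ is
$$
f_c(x)=-(x^Q-x)\sum_{a\in X}\frac{c_a}{x-a}.
$$
Put $G=g\cdot\gcd(g,x^Q-x)$, which has the same $N$ roots as $g$. Comparing orders of vanishing at these roots, we see that a $\gf(q)$-valued function $c$ lies in $\Gamma(g)$ if and only if $G$ divides $f_c$. Let $\cG\subseteq\cA$ be the space of multiples of $G$.

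Put $M=Q/D$. Let $G^+$ be obtained from $G$ by rounding the multiplicity of each irreducible factor over $\gf(Q)$ up to a multiple of $M$. Then $\deg G^+\leq\deg G+NM$. Since $M$ is a power of the characteristic, $G^+(x)=\tilde{G}(x^M)$ for some $\tilde{G}\in\gf(Q)[y]$.

Let $\cU\subseteq\cG$ be the space of multiples of $G^+$ in $\cA$. A polynomial $\sum_{u=0}^{M-1}x^uf_u(x^M)$ is divisible by $\tilde{G}(x^M)$ if and only if every $f_u$ is divisible by $\tilde{G}$. Hence $\cU$ is controlled by the top $L$ digits. The map $\tau^m$ raises the coefficients of a polynomial in $\cA$ to the $Q$-th power, so it preserves $\cU$. Thus $\cU$ is $(1,L)$-local.

The space $\cV$ is stable under $\tau$. By Galois descent for $K/\gf(q)$, it is spanned by its $\gf(q)$-valued members. These lie in $\cG$ and hence in $\Gamma(g)$. This proves the inclusion. Finally, $K\Gamma(g)\subseteq\tau^j\cG$ for every $j$, and $\tau^j\cU$ has codimension at most $NM$ in $\tau^j\cG$. The bound on $\dim\cV$ follows.
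\end{proof}

\begin{theorem}\label{thm-goppa}
Let $g\in\gf(q^m)[x]$ have $N$ distinct roots, and suppose that $\Gamma(g)$ has dimension at least $Rq^m$, where $0<R\leq1$. Put
$$
L=\left\lceil\log_q\frac{32Nm^3}{R}\right\rceil,\qquad \theta=\frac{700L\ln(3/R)}{m}.
$$
Then $\Gamma(g)$ has minimum distance $d\leq\theta q^{m+1}$.

Furthermore, if $s\geq1$ and $q^s\theta\leq1$, then every $\gf(q)$-subspace of $\gf(q^m)$ of codimension $s$ has a coset that supports a subcode of $\Gamma(g)$ of dimension at least
$$
q^{m-s}(R/3)^{76q^s}.
$$
\end{theorem}

\begin{proof}
Let $q^s\theta\leq1$. The cosets of a subspace of codimension $s$ are the fibres of $s$ trace functions. By Lemma \ref{lem-goppa}, we have $\dim\cV\geq RQ-RQ/32\geq RQ/2$. Part 1 of Theorem \ref{thm-local} then gives a coset $W$ with
$$
\dim\cV(W)\geq q^{-s}(R/3)^{76q^s}Q.
$$
As $\cV\subseteq K\Gamma(g)$, the subcode of $\Gamma(g)$ supported on $W$ has at least this dimension.

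The bound on $d$ is trivial if $q\theta>1$. Otherwise, the largest admissible $s$ gives $d\leq Q/q^s<q\theta Q$.
\end{proof}

\begin{corollary}\label{cor-goppa}
Fix $q$, $R>0$ and $\delta>0$. There is a constant $c>0$ such that the following holds for all large $m$. If $g\in\gf(q^m)[x]$ has at most $q^{cm}$ distinct roots and $\Gamma(g)$ has length $n$ and rate at least $R$, then every linear subcode of $\Gamma(g)$ of codimension less than $cn$ has minimum distance at most $\delta n$.
\end{corollary}

\begin{proof}
For $c\leq1/2$ and large $m$ we have $n\geq Q/2$, so $\dim\Gamma(g)\geq RQ/2$. Fix $s\geq1$ with $2/q^s\leq\delta$. Apply Theorem \ref{thm-goppa} with $R/2$ in place of $R$, and argue as in Corollary \ref{cor-robust}.
\end{proof}

\begin{example}
The codes $\Gamma(g_0^e)$ with $\deg g_0=q^{o(m)}$ are asymptotically bad, whatever the polynomials $g_0$ and the exponents $e$ are. In contrast, suitable irreducible Goppa polynomials give codes that attain the Gilbert--Varshamov bound {\rm\cite[Ch.~12]{MS77}}. These polynomials have of the order of $n/\log n$ distinct roots. So some restriction on the number of roots is necessary.
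\end{example}

\begin{problem}
Are there asymptotically good full-length Goppa codes whose Goppa polynomials have at most $n^{1-c}$ distinct roots, for some fixed $c>0$?
\end{problem}

\section{Concluding remarks}

The following results were established in this paper.
\begin{itemize}
\item Cyclic codes of length $(q^m\pm1)/\lambda$ and type $(N,r)$ are asymptotically bad when $r$ is fixed and $\lambda N=n^{o(1)}$, and remain so after $o(n)$ arbitrary parity checks are added (Theorem \ref{thm-main} and Corollary \ref{cor-robust}).
\item In an asymptotically good cyclic code of such a length, a linear number of zeros must lie outside the set generated by any $n^c/\lambda$ runs of zeros (Corollary \ref{cor-necessary}).
\item The minimum distance of a code generated by runs is bounded above in terms of their number and total length (Theorem \ref{thm-converse}).
\item Asymptotically good full-length Goppa codes need Goppa polynomials with $n^{\Omega(1)}$ distinct roots (Theorem \ref{thm-goppa} and Corollary \ref{cor-goppa}).
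\end{itemize}

We made no attempt to optimise the constants, and the bounds are of interest only for long codes. The existence of asymptotically good cyclic codes remains open. Our method gives nothing when $\lambda$ is a large power of $n$, as for quadratic residue codes. It also does not apply to conditions that involve all the digits at once. This suggests the following problem.

\begin{problem}
Are the binary cyclic codes of Tang and Ding {\rm\cite{TD22}}, whose zeros are determined by the parity of the binary digit sum, asymptotically bad when $m$ runs through the primes?
\end{problem}

\end{document}
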